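# Fracture squares beyond virtual nilpotence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We replace virtual nilpotence, in the fracture theorems of Dror–Dwyer–Kan and Ronan, by a much weaker homological condition. The condition is automatic when the first Betti numbers vanish. We then determine exactly which complexes of finite type with $H_1\cong\mathbb Z$ have a cartesian arithmetic square. The answer is a non-resonance condition on the roots of the Alexander polynomials. Finally, we show that the arithmetic square fails for every finite 2-complex of negative Euler characteristic.

## 1. Introduction

Pullbacks and limits of spaces are homotopy pullbacks and limits. An *$R$-equivalence* is an isomorphism on $H_*(-;R)$, and $X_R$ is the corresponding Bousfield localisation. For a set of primes $T$, put $\mathbb F_T=\bigoplus_{p\in T}\mathbb F_p$. A space is *$T$-local* if it is local for the subring of $\mathbb Q$ in which the primes outside $T$ are inverted.

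Write $X_p=X_{\mathbb F_p}$, and let $\widehat X$ be the localisation for the sum of all the $\mathbb F_p$. The *arithmetic square* of $X$ is

$$
\begin{array}{ccc}X_{\mathbb Z}&\to&\widehat X\\ \downarrow&&\downarrow\\ X_{\mathbb Q}&\to&(\widehat X)_{\mathbb Q}.\end{array}
$$

### Previous results

The arithmetic square is cartesian for nilpotent spaces, by Sullivan and Bousfield–Kan [BK]. Dror, Dwyer and Kan [DDK] extended this to *virtually nilpotent* spaces, those whose Postnikov stages have nilpotent finite covers. Ronan [R, Theorem 1.1] proved that every square of virtually nilpotent $G$-spaces satisfying (i)–(iii) below is cartesian. These are the most general results I know for homology localisations of spaces.

Other recent extensions go in different directions. Mattis [Ma] treats nilpotent objects of $\infty$-topoi. Mikhovich [Mi] obtains a square for Bousfield–Kan completions of non-nilpotent spaces as a limit of nilpotent squares. Its corners are in general not homology localisations.

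### New results

Let $Z$ be connected, with fundamental group $\pi$. The *rational lower central series* is defined by $K_1=\pi$ and by letting $K_{n+1}/[K_n,\pi]$ be the torsion subgroup of $K_n/[K_n,\pi]$. If the series stabilises, put $N(Z)=\pi/K_n$ for large $n$, and let $\overline Z\to Z$ be the cover with deck group $N(Z)$.

**Definition.** $Z$ is *$T$-tame* if this series stabilises and, for each $i$ and each $k\in\{\mathbb Q\}\cup\{\mathbb F_p:p\in T\}$, some finite index subgroup of $N(Z)$ acts nilpotently on $H_i(\overline Z;k)$.

**Theorem A.** *Let $G$ be a compact Lie group, and consider a commutative square of $G$-spaces*

$$
\begin{array}{ccc}X&\xrightarrow{f}&Y\\ {\scriptstyle\phi}\downarrow&&\downarrow{\scriptstyle\psi}\\ A&\xrightarrow{g}&B.\end{array}
$$

*Suppose that for each closed subgroup $H$ there are sets of primes $T_H,S_H$ such that:*

*(i) $X^H,Y^H$ are $T_H$-local, and $A^H,B^H$ are $S_H$-local;*

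*(ii) $f^H$ is an $\mathbb F_{T_H}$-equivalence, and $g^H$ is an $\mathbb F_{S_H}$-equivalence;*

*(iii) $\phi^H,\psi^H$ are $\mathbb Q$-equivalences;*

*(iv) the components of $(X^H)_{\mathbb Q}$ are nilpotent, those of $Y^H$ are $T_H$-tame, and those of $B^H$ are $S_H$-tame.*

*Then the square is cartesian. Condition (iv) holds if the four fixed point spaces are virtually nilpotent. Given (iii), it also holds whenever $H_1(X^H;\mathbb Q)=H_1(Y^H;\mathbb Q)=0$.*

Thus Theorem A contains Ronan's theorem. In the last case, nothing beyond locality and vanishing first Betti number is assumed about the fundamental groups or their actions.

**Corollary B.** *If $X$ is connected and $\pi_1X$ is virtually polycyclic with finite abelianisation, then the arithmetic square of $X$ is cartesian. The higher homotopy groups are arbitrary.*

Now let $X$ be a connected CW complex with finite skeleta and $H_1(X;\mathbb Z)\cong\mathbb Z$. Let $X^\infty$ be its infinite cyclic cover. Let $\Delta_i\in\Lambda=\mathbb Z[t^{\pm1}]$ be the order of the $\Lambda$-module $H_i(X^\infty;\mathbb Z)$, which is zero if the module is not torsion.

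**Theorem C.** *The arithmetic square of such an $X$ is cartesian if and only if both of the following hold.*

1. *Every $\Delta_i$ is nonzero modulo every prime.*
2. *Let $E$ be the set of complex roots of the irreducible factors $q$ of the $\Delta_i$ with $q(1)\ne\pm1$. Whenever $\lambda_1\cdots\lambda_r=1$ with all $\lambda_j\in E$, repetitions allowed, every $\lambda_j$ is a root of unity.*

**Theorem D.** *If $X$ is connected and some homomorphism $\pi_1X\to\mathbb Z\wr\mathbb Z$ has nonabelian image, then $X_{\mathbb Q}\times_{(\widehat X)_{\mathbb Q}}\widehat X$ is disconnected. This applies to every finite connected complex of dimension at most two with $\chi<0$.*

**Examples.**

- Attach a 3-cell to $S^1\vee S^2$ along $q\in\Lambda=\pi_2$. The square is cartesian for $q=t-3$ and for $q=3t-1$, although these spaces are not virtually nilpotent. It is not cartesian for $q=(t-3)(3t-1)$.
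- The square is cartesian for $\mathbb{RP}^2\vee\mathbb{RP}^2$, but not for its double cover $S^1\vee S^2\vee S^2$.
- Take the mapping torus of a diffeomorphism of $S^3\times S^3$ inducing $M\in SL_2(\mathbb Z)$ on $H_3$. Its square is cartesian exactly when $-2\le\operatorname{tr}M\le3$. So the square can fail even when $\pi_1=\mathbb Z$ and all homotopy groups are finitely generated.
- By Theorem D and [DDK], the square of a finite connected graph or a closed connected surface is cartesian exactly when $\chi\ge0$.

In particular, (iv) cannot be deleted from Theorem A.

The use of tensor products of power series rings to detect homology classes, in §4 and §6, follows Bousfield [B2] and Ivanov–Mikhailov [IM]; see also Golub [Go].

## 2. Standard facts

Let $x$ be an endomorphism of an abelian group $M$. Call $M$ *derived $x$-complete* if $(y_i)\mapsto(y_i-xy_{i+1})$ is a bijection of $\prod_{i\ge0}M$. Such modules are closed under kernels, cokernels and extensions. They include the modules killed by a power of $x$. They have no nonzero submodule on which $x$ is surjective.

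We use the following facts from [B1], in particular Theorem 5.5 and Lemma 7.3.

**(F1)** Local spaces are closed under limits and retracts. The homotopy groups of a $T$-local space are uniquely $q$-divisible for $q\notin T$. The higher homotopy groups of an $\mathbb F_p$-local space are derived $p$-complete.

**(F2)** Let $R$ be $\mathbb Z$, $\mathbb Q$ or $\mathbb F_p$. Suppose a homomorphism $\pi_1X\to\Gamma$ is bijective on $H_1(-;R)$ and surjective on $H_2(-;R)$, and that $B\Gamma$ is $R$-local. Then $\pi_1X_R=\Gamma$.

**(F3)** If $Z$ is $\mathbb Z$-local and $j\ge2$, then $\operatorname{Hom}_{\pi_1Z}(-,\pi_jZ)$ inverts each module map that is bijective on $H_0$ and surjective on $H_1$. Hence, if $\pi_1Z$ is abelian, $\pi_jZ$ is derived $(g-1)$-complete for every $g\in\pi_1Z$. (Use the map $1-(g-1)\cdot\mathrm{shift}$ of a countable free module.)

We also use that a connected space is $\mathbb F_p$-acyclic if its fundamental group is $\mathbb F_p$-acyclic and its higher homotopy groups are uniquely $p$-divisible. A tilde denotes the universal cover.

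## 3. The fracture theorem

**Lemma 3.1.** *Let all spaces be connected.*

*(a) If $X_{\mathbb Q}$ is nilpotent, the rational lower central series of $\pi_1X$ stabilises. If the series stabilises, then $\pi_1X_{\mathbb Q}=N(X)_{\mathbb Q}$.*

*(b) Let $X\to Y$ be an $\mathbb F_T$-equivalence of $T$-local spaces whose series stabilise. Put $N=N(X)$ and $N'=N(Y)$. Then $BN\to BN'$ is an $\mathbb F_T$-equivalence, the map of coset sets $N_{\mathbb Q}/N\to N'_{\mathbb Q}/N'$ is bijective, and $N$ surjects onto every finite quotient of $N'$.*

*Proof.* We use Stallings' argument [St] with divisible coefficients. Put $\pi=\pi_1X$, $N_n=\pi/K_n$ and $L_n=K_n/K_{n+1}$. We have $H_1(BN_n,X)=0$ and $H_2(BN_n,X)=K_n/[K_n,\pi]$. Hence for divisible $D$,

$$H_2(BN_n,X;D)=L_n\otimes D. \tag{3.1}$$

Take $D=\mathbb Q$. Induction over the central extensions $L_n\to N_{n+1}\to N_n$ shows that a $\mathbb Q$-equivalence induces isomorphisms on all $L_n\otimes\mathbb Q$. This gives the first part of (a). The second follows from the five-term exact sequence and (F2).

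For (b), let $p\in T$, and suppose $BN_n\to BN'_n$ is an $\mathbb F_p$-equivalence. By (3.1), $L_n\otimes\mathbb Z/p^\infty\cong L'_n\otimes\mathbb Z/p^\infty$. The groups $L_n,L'_n$ are torsion-free, so $L_n/p\cong L'_n/p$ and $BL_n\to BL'_n$ is an $\mathbb F_p$-equivalence. Hence so is $BN_{n+1}\to BN'_{n+1}$.

For $q\notin T$, the groups $L_n$ and $L'_n$ are $q$-divisible. This follows from (F1), since $N_n$ and $N'_n$ are torsion-free. Thus $L_n\otimes\mathbb Q/\mathbb Z\cong L'_n\otimes\mathbb Q/\mathbb Z$. This group acts freely on $(N_{n+1})_{\mathbb Q}/N_{n+1}$ with quotient $(N_n)_{\mathbb Q}/N_n$, so the bijection follows by induction.

A finite quotient of $N'$ is nilpotent, and its order involves only primes in $T$. The group $N$ surjects onto its Frattini quotient, and hence onto it. ∎

In the situation of (b), put $A=X_{\mathbb Q}$, $B=Y_{\mathbb Q}$ and $P=A\times_BY$. Let $A^\flat$ and $B^\flat$ be the covers of $A$ and $B$ with fundamental groups $N$ and $N'$. Put

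$$Y'=BN\times_{BN'}Y,\qquad B'=BN\times_{BN'}B^\flat.$$

The coset bijection says that $A^\flat=A\times_BB^\flat$. Therefore

$$P=A^\flat\times_{B^\flat}Y=A^\flat\times_{B'}Y'. \tag{3.2}$$

**Proposition 3.2.** *The map $X\to P$ is an equivalence if and only if $Y'\to Y$ is an $\mathbb F_T$-equivalence and $P\to A$ is a $\mathbb Q$-equivalence. If $A$ and $B$ are nilpotent, the second condition holds if and only if $Y'\to B'$ is a $\mathbb Q$-equivalence.*

*Proof.* Both $X$ and $P$ are $T$-local. So $X\to P$ is an equivalence exactly when $P\to Y$ is an $\mathbb F_T$-equivalence and $P\to A$ is a $\mathbb Q$-equivalence. By (3.2), the fibre of $P\to Y'$ is that of $\widetilde A\to\widetilde B$. It is connected and its homotopy groups are rational vector spaces, so it is $\mathbb F_p$-acyclic for all $p$. This proves the first assertion.

Suppose $A$ and $B$ are nilpotent. Then $A^\flat\to A$ is a $\mathbb Q$-equivalence. The map $A^\flat\to B'$ is a map of nilpotent spaces with connected fibre. Its Moore–Postnikov tower therefore refines into principal fibrations with simply connected classifying spaces [BK, II.4].

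By the relative Serre spectral sequence over the classifying space, pulling a map back along such a fibration preserves the least degree of nonzero relative rational homology. The connectivities in the tower tend to infinity. Hence $H_*(B',Y';\mathbb Q)=0$ if and only if $H_*(A^\flat,P;\mathbb Q)=0$. ∎

Fix a homomorphism of nilpotent groups $N\to N'$, and let $k=\mathbb Q$ or $\mathbb F_p$. Call a $kN'$-module $M$ *acyclic* if $H_*(N;M)=H_*(N';M)=0$. Call it *admissible* if it has a finite filtration whose quotients are acyclic or have trivial action.

If $M$ is acyclic and $V$ has trivial action, then

$$\operatorname{Ext}^*_{kN'}(M,V)=\operatorname{Hom}_k(H_*(N';M),V)=0.$$

The vanishing extends to nilpotent $V$. So acyclic quotients can be moved to the bottom of a filtration, and an admissible $M$ has an acyclic submodule $M^a$ with $M/M^a$ nilpotent. Every map from $M$ to a nilpotent module kills $M^a$, and so has admissible kernel.

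**Lemma 3.3.** *Suppose $N$ surjects onto every finite quotient of $N'$. If a finite index subgroup of $N'$ acts nilpotently on $M$, then $M$ is admissible.*

*Proof.* After filtering $M$, we may assume that $N'$ acts through a finite quotient $\Gamma_1\times\Gamma_2$. Here $\Gamma_1$ is the Sylow $p$-subgroup if $k=\mathbb F_p$, and is trivial if $k=\mathbb Q$. Write $M=M^{\Gamma_2}\oplus M'$. The first summand is nilpotent.

Let $J$ be $N$ or $N'$, and let $J_0\subset J_2\subset J$ be the preimages of $1$ and $\Gamma_2$. The group $\Gamma_2=J_2/J_0$ acts nilpotently, hence trivially, on $H_*(J_0;k)$. Thus

$$H_*(J_2;M')=(H_*(J_0;k)\otimes M')_{\Gamma_2}=0,$$

and so $H_*(J;M')=0$. ∎

The next lemma is in the spirit of Dror's work on pre-nilpotent spaces [D].

**Lemma 3.4.** *Suppose $N'=N(Y)$ and all $H_i(\overline Y;\mathbb Q)$ are admissible. Then $B=Y_{\mathbb Q}$ is nilpotent, and all $H_i(\widetilde B,\overline Y;\mathbb Q)$ are acyclic.*

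*Proof.* We construct compatible maps $Y\to W_n$ such that:

- $W_n$ is nilpotent, with fundamental group $N'$ and rational higher homotopy groups;
- $M_i=H_i(\widetilde W_n,\overline Y;\mathbb Q)$ is acyclic for $i\le n+1$.

The first property implies that every $M_i$ is admissible, by the long exact sequence.

Take $W_1=BN'$. Here $M_0=M_1=0$. The module $M_2=H_1(\overline Y;\mathbb Q)$ has zero coinvariants because the series has stabilised. So its nilpotent quotient vanishes, and it is acyclic.

Given $W_n$, put $M=M_{n+2}/M_{n+2}^a$. The universal coefficient spectral sequence and the vanishing of Ext give

$$H^{n+2}(W_n,Y;M)=\operatorname{Hom}_{N'}(M_{n+2},M).$$

The projection thus defines a fibration $K(M,n+1)\to W_{n+1}\to W_n$ together with a lift of $Y$. The groups $H_i(\widetilde W_n,\widetilde W_{n+1};\mathbb Q)$ vanish for $i\le n+1$ and for $i=n+3$. For $i=n+2$ the group is $M$, and the map to it from $M_{n+2}$ is the projection. By the sequence of the triple, $H_i(\widetilde W_{n+1},\overline Y;\mathbb Q)$ is $M_i$ for $i\le n+1$, and is $M^a_{n+2}$ for $i=n+2$.

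The limit $W$ is nilpotent, and all $H_i(\widetilde W,\overline Y;\mathbb Q)$ are acyclic. So $Y\to W$ is a $\mathbb Q$-equivalence, $B=W_{\mathbb Q}$, and $\widetilde B=\widetilde W$. ∎

Taking $N=N'$ in the last two lemmas shows that a tame space has nilpotent rationalisation.

**Proposition 3.5.** *In the situation of Lemma 3.1(b), suppose $X_{\mathbb Q}$ is nilpotent. Suppose all $H_i(\overline Y;k)$ are admissible, for $k=\mathbb Q$ and for $k=\mathbb F_p$ with $p\in T$. Then $X\simeq X_{\mathbb Q}\times_{Y_{\mathbb Q}}Y$.*

*Proof.* For $p\in T$ and an admissible $\mathbb F_pN'$-module $M$, the map $H_*(N;M)\to H_*(N';M)$ is bijective, since this holds for trivial and for acyclic modules. Hence $Y'\to Y$ is an $\mathbb F_T$-equivalence.

By Lemma 3.4, $B$ is nilpotent and $H_*(N;H_*(\widetilde B,\overline Y;\mathbb Q))=0$. So $Y'\to B'$ is a $\mathbb Q$-equivalence. Apply Proposition 3.2. ∎

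**Lemma 3.6.** *A virtually nilpotent space $Z$ is $T$-tame for every $T$.*

*Proof.* Suppose $\pi=\pi_1Z$ has a finite index subgroup of nilpotency class at most $c$. Then each torsion-free nilpotent quotient of $\pi$ has class at most $c$. So the series stabilises, say at $K$.

To study a fixed homology group we may replace $Z$ by a Postnikov stage. Choose a normal finite index subgroup $\pi^0$ whose cover is nilpotent. Put $K^0=K\cap\pi^0$, and let $Z^0$ be the cover with fundamental group $K^0$. It is the fibre of a map of nilpotent spaces with target $B(\pi^0/K^0)$, so $\pi^0$ acts nilpotently on each $H_b(Z^0;k)$ [BK, II.4–5].

The subgroups $\pi^0/K^0$ and $K/K^0$ of $\pi/K^0$ commute. Hence $\pi^0$ acts nilpotently on each term of the spectral sequence $H_a(K/K^0;H_b(Z^0;k))\Rightarrow H_{a+b}(\overline Z;k)$. ∎

**Proof of Theorem A.** Cartesian squares are detected on fixed points, so we may assume $G=1$. The maps $\phi$ and $\psi$ are bijective on $\pi_0$, so we may work over one component of $A$ and assume that all four spaces are connected. Condition (ii) is inherited, because an $\mathbb F_T$-equivalence is bijective on $\pi_0$ unless $T$ is empty.

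By Lemmas 3.1 and 3.3, Proposition 3.5 applies to both $f$ and $g$. Since $X_{\mathbb Q}=A_{\mathbb Q}$ and $Y_{\mathbb Q}=B_{\mathbb Q}$,

$$A\times_BY\simeq(A_{\mathbb Q}\times_{B_{\mathbb Q}}B)\times_BY\simeq X_{\mathbb Q}\times_{Y_{\mathbb Q}}Y\simeq X.$$

Virtually nilpotent spaces are tame by Lemma 3.6. A connected space $Z$ with $H_1(Z;\mathbb Q)=0$ is tame because $N(Z)=1$. Since tame spaces have nilpotent rationalisation, the last two assertions follow. ∎

**Proof of Corollary B.** Let $\Gamma_p$ be the pro-$p$ completion of $\pi=\pi_1X$. It has a finite closed subnormal series whose factors are $\mathbb Z_p$ or finite $p$-groups. Induction on this series shows that its discrete and continuous mod $p$ cohomology agree, and that it is $\mathbb F_q$-acyclic for $q\ne p$.

A pro-$p$ central extension of $\Gamma_p$ that splits over $\pi$ is split. So $H^2(\Gamma_p;\mathbb F_p)\to H^2(\pi;\mathbb F_p)$ is injective, and the map on $H^1$ is bijective. The space $B\Gamma_p$ is $\mathbb F_p$-local by (F1). Thus $\pi_1X_p=\Gamma_p$ by (F2).

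Almost all $\Gamma_p$ are trivial. Hence $\prod_{q\ne p}X_q$ is $\mathbb F_p$-acyclic, and $\widehat X=\prod_pX_p$. The commutator subgroup of a finitely generated pro-$p$ group is closed, so $H_1(\widehat X;\mathbb Z)$ is finite. Apply Theorem A with $T$ the set of all primes and $S$ empty. ∎

## 4. Theorem C: the first condition

In §4 and §5, $X$ is as in Theorem C and $x=t-1$. By (F2), $\pi_1X_{\mathbb Z}=\mathbb Z$ and $\pi_1X_p=\mathbb Z_p$. Thus $\prod_{q\ne p}X_q$ is $\mathbb F_p$-acyclic, and

$$Y:=\widehat X=\prod_pX_p,\qquad\pi_1Y=\widehat{\mathbb Z}.$$

We apply §3 to $X_{\mathbb Z}\to Y$, so $N=\mathbb Z$ and $N'=\widehat{\mathbb Z}$. Localising $\Lambda$ at the prime ideal $(p)$ shows that $p$ divides no $\Delta_i$ exactly when all $H_i(X^\infty;\mathbb F_p)$ are finite.

Fix $p$. Put $W=X_p$ and $\pi_j=\pi_jW$. Let $W_j$ be the Postnikov stages of $W$, and let $W'$ be the cover with fundamental group $\mathbb Z$.

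**Lemma 4.1.** *For $j\ge2$, the group $\mathbb Z_p$ acts trivially on the kernel and cokernel of $x:\pi_j\to\pi_j$.*

*Proof.* Restriction $\operatorname{Map}(B\mathbb Z_p,W)\to LW=\operatorname{Map}(S^1,W)$ is an equivalence. So the topological group $B\mathbb Z_p$ acts on the component of $LW$ containing $t$. The orbit map lifts each element of $\pi_1W$ to an element of $\pi_1(LW,t)$ that acts trivially on all homotopy groups. The evaluation fibration gives equivariant exact sequences

$$0\to\pi_{j+1}/x\pi_{j+1}\to\pi_j(LW,t)\to(\pi_j)^t\to0\qquad(j\ge1),$$

and the result follows. ∎

Let $n\le\infty$ be the least degree in which $H_n(X^\infty;\mathbb F_p)$ is infinite. Since $x$ is surjective on $H_1(X^\infty)$, we have $n\ge2$. Embed $\mathbb Z_p$ in $\mathbb F_p[[x]]^\times$ by $a\mapsto(1+x)^a$.

**Lemma 4.2.** *For $2\le j<n$, $\pi_j$ is a finitely generated $\mathbb Z_p$-module. If $n<\infty$, there is a nonzero equivariant homomorphism $\varphi:\pi_n\to\mathbb F_p[[x]]$.*

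*Proof.* Let $j\le n$ be finite, and assume finite generation below $j$. Each $H_i(\widetilde W_{j-1};\mathbb F_p)$ is then finite, so $\mathbb Z_p$ acts on it nilpotently.

Put $M_k=\mathbb F_p[x]/x^k$. The total dimension of $H^*(\mathbb Z_p;M_k)=H^*(\mathbb Z;M_k)$ is two. So for each $i$, $\dim H^i(W_{j-1};M_k)$ is bounded in $k$. Since $M_k$ is nilpotent, $H^j(W;M_k)=H^j(X;M_k)$. By universal coefficients over $\mathbb F_p[t^{\pm1}]$, this has finite dimension, which is bounded in $k$ if $j<n$ and unbounded if $j=n$. The exact sequence

$$0\to H^j(W_{j-1};M_k)\to H^j(W;M_k)\to\operatorname{Hom}_{\pi_1}(\pi_j,M_k)\to H^{j+1}(W_{j-1};M_k)$$

gives the same conclusion for the Hom term.

Put $V=\pi_j/p$, and let $I$ be the augmentation ideal of $\mathbb F_p[\mathbb Z_p]$. Lemma 4.1 gives $I^kV=x^kV$. The algebra $\mathbb F_p[\mathbb Z_p]/I^k=M_k$ is Frobenius, so the Hom term is the linear dual of $V/x^kV$.

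If $j<n$, it follows that $x^kV=x^{k+1}V$ for some $k$. By (F3), $V$ is derived $x$-complete, so $x^kV=0$ and $V$ is finite. Being derived $p$-complete, $\pi_j$ is finitely generated over $\mathbb Z_p$.

If $j=n$, the $x$-adic completion of $V$ is a finitely generated $\mathbb F_p[[x]]$-module of positive rank. This gives $\varphi$. ∎

**Proposition 4.3.** *If the arithmetic square is cartesian, condition (1) holds.*

*Proof.* By Proposition 3.2, $Y'\to Y$ is an $\mathbb F_p$-equivalence. Hence so is $W'\to W$. Suppose $n<\infty$.

Since $\mathbb Z_p$ is uncountable, some $\tau\in\mathbb Z_p\subset\mathbb F_p((x))$ is transcendental over $\mathbb F_p(t)$. Using a transcendence basis containing $t$ and $\tau$, choose embeddings $\iota_1,\iota_2$ of $\mathbb F_p((x))$ into a large field $\Omega$ such that

$$\iota_1(t)\iota_2(t)=1,\qquad\iota_1(\tau),\ \iota_2(\tau)\text{ are algebraically independent}.$$

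Then $\theta(g)=\iota_1(g)\iota_2(g)$ is a character of $\mathbb Z_p/\mathbb Z$ with $\theta(\tau)\ne1$. Let $L$ be $\Omega$ with action $\theta^{-1}$. The deck group $\mathbb Z_p/\mathbb Z$ acts trivially on $H_*(W';\mathbb F_p)\cong H_*(W;\mathbb F_p)$. So the spectral sequence of the cover gives

$$H_*(W;L)=0. \tag{4.1}$$

Call a $\mathbb Z[\mathbb Z_p]$-module $M$ *negligible* if $x$ is invertible on $M[(\tau-1)^{-1}]$. This class is closed under kernels, cokernels, extensions and sums. It contains the nilpotent modules and, by Lemma 4.1, all $\pi_j$ with $j\ge2$. If $M$ is negligible and $pM=0$, then $\tau$ is locally unipotent on $H_*(\mathbb Z;M)$. So $\tau-1$ is invertible on $L\otimes H_*(\mathbb Z;M)$, and

$$H_*(\mathbb Z_p;L\otimes M)=0. \tag{4.2}$$

In the stable range $b<2j$, the reduced group $\widetilde H_b(K(\pi_j,j);\mathbb F_p)$ is naturally a sum of copies of $\pi_j/p$ and $\pi_j[p]$. It is therefore negligible.

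For $j>n$, consider the relative Serre spectral sequence

$$H_a\big(W_{j-1};L\otimes\widetilde H_{b-1}(K(\pi_j,j);\mathbb F_p)\big)\Rightarrow H_{a+b}(W_{j-1},W_j;L).$$

A possibly nonzero term with $a+b\le2n$ has $a<n$ and $b-1<2j$. The modules $H_c(\widetilde W_{j-1};\mathbb F_p)$ with $c<n$ are finite and nilpotent, so this term vanishes by (4.2). Thus $H_{2n}(W;L)\to H_{2n}(W_n;L)$ is surjective, and $H_{2n}(W_n;L)=0$ by (4.1).

All $H_c(\widetilde W_{n-1};\mathbb F_p)$ are nilpotent. So, by (4.2), the rows $b<2n$ vanish in the Serre spectral sequence of $W_n\to W_{n-1}$ with coefficients $L$. Consequently

$$H_0\big(\mathbb Z_p;L\otimes H_{2n}(K(\pi_n,n);\mathbb F_p)\big)=H_{2n}(W_n;L)=0. \tag{4.3}$$

However, the class $(\iota_1\varphi)\smile(\iota_2\varphi)\in H^{2n}(K(\pi_n,n);\Omega)$ transforms by $\theta$. So it defines a functional on the left side of (4.3). Choose $u$ with $\varphi(u)\ne0$. On the Pontryagin product $(\tau u)\cdot u$ this functional takes the value

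$$\pm\,\iota_1\varphi(u)\,\iota_2\varphi(u)\,\big(\iota_1(\tau)+(-1)^n\iota_2(\tau)\big)\ne0.$$

This is a contradiction. ∎

## 5. Theorem C: the second condition

Assume (1) throughout this section. Put

$$F=\widetilde Y=\prod_p\widetilde{X_p},\qquad V_j=\pi_jF\otimes\mathbb Q.$$

Each $H_i(X^\infty;\mathbb Q)$ is finite-dimensional, hence admissible for $N=N'=\mathbb Z$. So $A=X_{\mathbb Q}$ is nilpotent by Lemma 3.4.

By Lemma 4.2, each $\pi_jX_p$ is finitely generated over $\mathbb Z_p$. The action of $\pi_1X_p$ on it is continuous, since finite index subgroups of $\mathbb Z_p$ are open. Each $H_i(F;\mathbb F_p)$ is a finite nilpotent module.

It follows that $W'\to W$, and hence $X\to W'$, is an $\mathbb F_p$-equivalence. By the Wang sequence, $x$ is invertible on $H_*(\widetilde W,X^\infty;\mathbb Z/p^k)$. Therefore

$$H_i(F;\mathbb Z/m)\cong\text{the $x$-nilpotent summand of the finite module }H_i(X^\infty;\mathbb Z/m). \tag{5.1}$$

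### Eigenvalues

Call an operator on a rational vector space *algebraic* if it is killed by a nonzero rational polynomial. Its eigenvalues are taken in $\overline{\mathbb Q}$.

**Lemma 5.1.** *The operator $t$ is algebraic on each $V_j$. Its eigenvalues on all the $V_j$ generate the same multiplicative monoid as $E$.*

*Proof.* Let $\Sigma\subset\overline{\mathbb Q}^{\times}$ be a Galois-stable submonoid. Call a $\mathbb Z[t]$-module *$\Sigma$-algebraic* if it is killed by a nonzero integer polynomial with all roots in $\Sigma$. These modules form a Serre class. If two commuting operators have this property, so does their product: compute in $\mathbb Q[t_1,t_2]/(h_1(t_1),h_2(t_2))$ and clear denominators.

*Step 1. If $\pi$ is $\Sigma$-algebraic, so is $\Theta(\pi)=H_b(K(\pi,j);C)$, for any abelian group $C$.*

Suppose $h$ kills $\pi$, and put $R=\mathbb Z[t]/(h)$. The $(b+1)$-st cross-effect of $\Theta$ is $\widetilde H_b$ of a smash product of $b+1$ connected spaces, so it vanishes. Thus $r\mapsto\Theta(r)$ extends to an additive map on $\mathbb Z[R]/J^{b+1}$. Here $J$ is the augmentation ideal of the group ring of $(R,+)$.

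Rationally, this group is $\bigoplus_{e\le b}\operatorname{Sym}^e(R\otimes\mathbb Q)$. It is finite-dimensional, and the operator $[r]\mapsto[tr]$ has eigenvalues in $\Sigma$. Apply its characteristic polynomial to $[1]$ and multiply by a suitable nonzero integer. This gives a polynomial of the required kind that kills $\Theta(t)$.

*Step 2. Put $C=\bigoplus_{m\ge1}\mathbb Z/m$. All $\pi_jF$ are $\Sigma$-algebraic if and only if all $H_i(F;C)$ are.*

Suppose the homotopy groups below degree $j$ are $\Sigma$-algebraic. By Step 1 and the Serre spectral sequence, so is each homology group of the Postnikov stage $F_{j-1}$, with any coefficients. This gives one implication. The other follows by induction from the exact sequence

$$H_{j+1}(F_{j-1};C)\to\pi_jF\otimes C\to H_j(F;C),$$

because $\bigcap_m m\,\pi_jF=0$.

*Step 3. All $H_i(F;C)$ are $\Sigma$-algebraic if and only if $E\subset\Sigma$.*

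A nonzero integer multiple of $\Delta_i\Delta_{i-1}$, independent of $m$, kills $H_i(X^\infty;\mathbb Z/m)$. Factors $q$ with $q(1)=\pm1$ act invertibly on the $x$-nilpotent summand. By (5.1), $E\subset\Sigma$ is sufficient.

Conversely, let $q$ be an irreducible factor of $\Delta_i$, and let $p\mid q(1)$. Some nonzero ideal $\mathfrak a$ of the domain $\Lambda/q$ is a quotient of $H_i(X^\infty)$. By (5.1), every $\mathfrak a/(p^k,x^k)\mathfrak a$ is a subquotient of $H_i(F;C)$. By Krull's intersection theorem, a polynomial that kills all of them kills $\mathfrak a$, and so is divisible by $q$.

Taking $\Sigma$ to be generated by $E$, we see that $t$ is algebraic on each $V_j$, with eigenvalues in that monoid.

For the reverse inclusion, let $\Sigma$ be generated by the eigenvalues. Let $h\in\mathbb Z[t]$ be a scalar multiple of the minimal polynomial on $V_j$. Then $h(t)\pi_jF$ is a torsion group and a product over $p$ of finitely generated $\mathbb Z_p$-modules, so it is finite. Hence all $\pi_jF$ are $\Sigma$-algebraic, and $E\subset\Sigma$. ∎

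Condition (2) says exactly that every invertible element of this monoid has finite order. It is therefore equivalent to the same condition on the eigenvalues of $t$ on the $V_j$.

### Sufficiency

Assume (2). Write $V_j=V_j^c\oplus V_j^o$, where $V_j^c$ is the part on which the eigenvalues of $t$ are roots of unity. Both summands are $\widehat{\mathbb Z}$-invariant.

For suitable $e$ and $r$, the space $V_j^c$ is the rationalisation of the kernel of $(t^e-1)^r$ on $\pi_jF$. By continuity, $e\widehat{\mathbb Z}$ acts trivially on the quotients of successive kernels of the powers of $t^e-1$. So $e\widehat{\mathbb Z}$ acts nilpotently on $V_j^c$.

The Postnikov tower gives $H_i(F;\mathbb Q)$ a finite filtration by subquotients of tensor products of the $V_j$. By (2), the generalised $1$-eigenspace of $t$ in such a product lies in the tensor product of the $V_j^c$. So, by Lemma 3.3, the generalised $1$-eigenspace $U_i\subset H_i(F;\mathbb Q)$ is admissible for $\mathbb Z\to\widehat{\mathbb Z}$. On its complement $x$ is invertible, so the complement is acyclic.

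Thus $H_i(F;\mathbb Q)$ is admissible, and so are the nilpotent modules $H_i(F;\mathbb F_p)$. The square is cartesian by Proposition 3.5.

### Necessity

We continue to write $U_i$ for the generalised $1$-eigenspace of $t$ on $H_i(F;\mathbb Q)$, without assuming (2).

**Lemma 5.2.** *Suppose the square is cartesian, and $\tau\in\widehat{\mathbb Z}$ is algebraic on every $V_j$. Then $\tau$ is unipotent on every $U_n$.*

*Proof.* All homology is rational. Let $\Phi$ be the fibre of $Y'\to B'$, which is connected. By (3.2), it is also the fibre of the $\mathbb Q$-equivalence $X_{\mathbb Z}\to A^\flat$.

We first claim that $x$ is invertible on $H_j\Phi$ for all $j>0$. Assume this in positive degrees below $j$. Since $A^\flat$ is nilpotent, the corresponding rows of the relative Serre spectral sequence vanish. Hence $H_0(A^\flat;H_j\Phi)=H_1(A^\flat;H_j\Phi)=0$. These groups are the cokernel and kernel of $x$, which proves the claim.

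We now show by induction on $n\ge2$ that $t$ and $\tau$ are unipotent on $U_n$ and on $\pi_nB$. By the inductive hypothesis, the kernel and cokernel of the Hurewicz map $\pi_nB\to H_n\widetilde B$ are killed by powers of $x$ and of $\tau-1$. By (F3), $H_n\widetilde B$ is therefore derived complete for both operators.

Also, $t$ is unipotent on $H_a\widetilde B$ for $a<n$. So $H_a(B';H_j\Phi)=0$ for $a<n$ and $j>0$, and hence $H_i(B',Y')=0$ for $i\le n+1$. Put $R_i=H_i(\widetilde B,F)$. By the Wang sequence, $x$ is bijective on $R_n$ and surjective on $R_{n+1}$.

Write $H_iF=U_i\oplus U_i'$ with $x$ invertible on $U'_i$, and consider

$$R_{n+1}\to H_nF\to H_n\widetilde B\to R_n\to H_{n-1}F.$$

The outer maps land in $U'_n$ and $U'_{n-1}$. By derived completeness, $U_n'$ maps to zero in $H_n\widetilde B$. We obtain

$$0\to U_n\to H_n\widetilde B\to\ker(R_n\to U'_{n-1})\to0.$$

The last term is derived $x$-complete and $x$ is invertible on it, so it is zero.

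Thus $U_n\cong H_n\widetilde B$ is derived $(\tau-1)$-complete. Since $\tau$ is algebraic on it, $\tau$ is unipotent on it. The Hurewicz map now shows that $t$ and $\tau$ are unipotent on $\pi_nB$. ∎

The next lemma rules out cancellation of eigenvalues in homology.

**Lemma 5.3.** *Let $Z$ be simply connected and $\mathbb F_p$-local. Let $\tau$ be a self-map that is algebraic on each $\pi_jZ\otimes\mathbb Q$. Then every product of eigenvalues on $\pi_*Z\otimes\mathbb Q$ is an eigenvalue on $H_*(Z;\mathbb Q)$.*

*Proof.* By the Postnikov tower, $\tau$ is algebraic on each rational homology group. The induction of Step 2 above, with rational coefficients, shows that every homotopy eigenvalue is a product of homology eigenvalues. So it suffices to show that if $\mu$ and $\mu'$ occur in homological degrees at most $m$, then $\mu\mu'$ occurs in homology.

*A $\mathbb Q_p$-linear model.* We may take $\tau$ to be pointed. Let $\mathcal G$ be the Kan loop group of the 1-reduced singular complex of $Z$. Let $\widehat{\mathcal G}$ be the levelwise Ext-$p$-completion of a lower central quotient $\mathcal G/\Gamma_c\mathcal G$. The lower central layers are levelwise free abelian, so completion preserves the corresponding extensions. Thus $\overline W\widehat{\mathcal G}$ is the $p$-completion of $\overline W(\mathcal G/\Gamma_c\mathcal G)$ [BK, VI]. By Curtis' connectivity theorem [C], $Z\to\overline W\widehat{\mathcal G}$ is $(2m+1)$-connected for large $c$.

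Let $I\subset\mathbb Z\mathcal G$ be the augmentation ideal. Levelwise, the Magnus map embeds $\widehat{\mathcal G}$ in the units of $(\mathbb Z\mathcal G/I^c)^\wedge_p$. Indeed, on layers it is the completion of the additively split inclusion of a free Lie ring in its tensor ring. The Malcev Lie algebra of $\widehat{\mathcal G}$ is therefore $\mathfrak g=\mathbb Q\cdot\log\widehat{\mathcal G}$. We have $a\log g=\log g^a$ for $a\in\mathbb Z_p$. So $\mathfrak g$ is a simplicial Lie algebra over $\mathbb Q_p$, and $\tau$ acts $\mathbb Q_p$-linearly.

For a subfield $k\subset\mathbb Q_p$, let $H_*(\mathfrak g/k)$ be the total homology of the levelwise Chevalley–Eilenberg complex over $k$. For a finitely generated torsion-free nilpotent group $\Gamma$ with Malcev Lie algebra $\mathfrak n$, the maps $\mathbb Q\Gamma\to\widehat U\mathfrak n\leftarrow U\mathfrak n$ induce isomorphisms on $\operatorname{Tor}(\mathbb Q,\mathbb Q)$ [P]. Apply this to bar complexes, take the colimit over finitely generated subgroups, and totalise. We obtain equivariant isomorphisms

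$$H_i(Z;\mathbb Q)\cong H_i(\mathfrak g/\mathbb Q)\qquad(i\le2m).$$

*Splitting the model.* Let $K$ be the number field generated by the eigenvalues on $H_{\le m}(Z;\mathbb Q)$. Choose a prime $d>\max(2m,p,[K:\mathbb Q])$. By Hensel's lemma, $\mathbb Q_p$ contains the degree $d$ field $k=\mathbb Q((1+p)^{1/d})$. Then $\mathfrak g\otimes_{\mathbb Q}\overline{\mathbb Q}$ is a product indexed by the $d$ embeddings $\sigma:k\to\overline{\mathbb Q}$. The Künneth theorem gives

$$H_*(\mathfrak g/\mathbb Q)\otimes\overline{\mathbb Q}\cong\bigotimes_\sigma\Big(H_*(\mathfrak g/k)\otimes_{k,\sigma}\overline{\mathbb Q}\Big).$$

An eigenvalue in homological degree $i\le m$ on one factor lies in $K$. Its minimal polynomial $q$ over $\mathbb Q$ has degree less than $d$, so it stays irreducible over $k$. The kernel of $q(\tau)$ on $H_i(\mathfrak g/k)$ is then a nonzero vector space over the field $k[z]/(q)$. Hence every root of $q$ occurs in degree $i$ on every factor.

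Each of $\mu$ and $\mu'$ is a product of eigenvalues from positive degrees of at most $m$ factors. By the previous paragraph, and since $d>2m$, we may choose disjoint sets of factors for the two. So $\mu\mu'$ occurs in degree at most $2m$. ∎

**End of the proof of Theorem C.** Suppose the square is cartesian and (2) fails. By Lemma 5.1 there are eigenvalues $\lambda_1,\dots,\lambda_r\ne1$ of $t$ on $V_*$ with product $1$ and with $\lambda_1$ of infinite order.

Let $q_i\in\mathbb Z[t]$ be their primitive minimal polynomials, and let $S$ be the finite set of primes dividing $\prod_iq_i(1)$. For $p\notin S$, each $q_i(t)$ is invertible on $\pi_jX_p$, because $x$ is nilpotent modulo $p$. So the $\lambda_i$ occur on the rational homotopy of $F_S=\prod_{p\in S}\widetilde{X_p}$.

Choose a prime $\ell\notin S$ such that $\lambda_1$ is not an $\ell$-th power in $\mathbb Q(\lambda_1)$. This is possible because the multiplicative group of a number field is free abelian modulo torsion. Let $\tau\in\widehat{\mathbb Z}$ have component $1/\ell$ at the primes in $S$ and $0$ elsewhere. Then $\tau^\ell=t$ on $F_S$, and $\tau$ is the identity on the other factors. So $\tau$ is algebraic on each $V_j$.

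Each $\lambda_i$ has an $\ell$-th root $\rho_i$ that is an eigenvalue of $\tau$ on $\pi_*F_S\otimes\mathbb Q$. The polynomial $z^\ell-\lambda_1$ is irreducible over $\mathbb Q(\lambda_1)$, so all $\ell$-th roots of $\lambda_1$ occur. We can therefore arrange that $\zeta=\rho_1\cdots\rho_r$ is a nontrivial $\ell$-th root of unity.

By Lemma 5.3 and the Künneth theorem, $\tau$ has a $\zeta$-eigenvector in $H_*(F_S;\overline{\mathbb Q})\subset H_*(F;\overline{\mathbb Q})$. This vector is fixed by $t$, contradicting Lemma 5.2. Together with Proposition 4.3 and the sufficiency above, this proves Theorem C. ∎

## 6. Proof of Theorem D

Put $A=X_{\mathbb Q}$, $Y=\widehat X$ and $B=Y_{\mathbb Q}$. The components of $A\times_BY$ are the double cosets $\pi_1A\backslash\pi_1B/\pi_1Y$. We find an element of $\pi_1B$ outside the product of the two images.

Fix a prime $p$. For $R=\mathbb Z,\mathbb Q,\mathbb Z_p,\mathbb Q_p$, put $\Gamma(R)=R[[x]]\rtimes R$, where $a\in R$ acts by $(1+x)^a$. By (F1), $B\Gamma(\mathbb Z_p)$ is $\mathbb F_p$-local, while $B\Gamma(\mathbb Q)$ and $B\Gamma(\mathbb Q_p)$ are $\mathbb Q$-local.

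The given map $\pi_1X\to\mathbb Z\wr\mathbb Z\subset\Gamma(\mathbb Z)$ therefore extends to $\pi_1B\to\Gamma(\mathbb Q_p)$. By uniqueness of extensions, this sends $\pi_1A$ into $\Gamma(\mathbb Q)$ and $\pi_1Y$ into $\Gamma(\mathbb Z_p)$. It gives a character $\kappa(g)=(1+x)^{a(g)}$ and a crossed homomorphism

$$d:\pi_1B\to\mathbb Q_p[[x]],\qquad d(gh)=d(g)+\kappa(g)d(h).$$

Consider two subfields of $D=\mathbb Q_p((x))$:

- $D_1$, the series whose coefficients lie in a finitely generated field;
- $D_2$, the series with positive $p$-adic radius of convergence.

Then $d(\pi_1A)\subset D_1$ and $d(\pi_1Y)\subset D_2$, and $\kappa$ takes values in $K=D_1\cap D_2$.

**Claim.** There are $y\in\pi_1Y$ and $a\in\pi_1A$ with $\kappa(y)=1$, $d(y)\notin D_1$ and $d(a)\notin D_2$.

Since the image of $\pi_1X$ is nonabelian, there are $b,u\in\pi_1X$ with $\kappa(b)=1$, $d(b)=\delta\ne0$ and $z=\kappa(u)-1\ne0$. Note that $\delta\in K$. The loop $b$ extends to a map $B\widehat{\mathbb Z}\to Y$. So for any $c_i\in\mathbb Z_p$ there are $b_i\in\pi_1Y$ with $\kappa(b_i)=1$ and $d(b_i)=c_i\delta$.

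The equations

$$y_i=b_i\,u\,y_{i+1}u^{-1}y_{i+1}^{-1}\qquad(i\ge0)$$

have a solution in $\pi_1Y$. Indeed, attaching the corresponding 1-cells and 2-cells to $Y$ is a $\mathbb Z$-equivalence, and $Y$ is $\mathbb Z$-local. We get $\kappa(y_0)=1$ and $d(y_0)=\delta\sum c_iz^i$. Algebraically independent $c_i$ give $y$.

The same argument in $A$, with $c_i\in\mathbb Q$, realises every element of $\delta\,\mathbb Q[[z]]=\delta\,\mathbb Q[[x]]$. The series $\delta\sum p^{-i^2}x^i$ gives $a$. This proves the claim.

Let $\sigma$ be the involution of $D$ given by substituting $(1+x)^{-1}-1$ for $x$. It preserves $D_1$ and $D_2$, and it inverts the values of $\kappa$. Hence

$$\omega(g,h)=d(g)\otimes\sigma\big(\kappa(g)d(h)\big)\in U:=(D/D_1)\otimes_K(D/D_2)$$

is a 2-cocycle on $\pi_1B$ with trivial coefficients. It is the cup product of two 1-cocycles under an invariant pairing. It vanishes whenever $g$ comes from $\pi_1A$ or $h$ comes from $\pi_1Y$.

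Since $U$ is a rational vector space, $H^2(\pi_1B;U)$ injects into $H^2(B;U)\cong H^2(Y;U)$. So there is a function $\mu:\pi_1B\to U$ with

$$\mu(gh)=\mu(g)+\mu(h)+\omega(g,h).$$

Its restriction to $\pi_1Y$ is a homomorphism. This extends to $\pi_1B$, because $H^1(B;U)\cong H^1(Y;U)$. Subtracting the extension, we may assume that $\mu$ vanishes on $\pi_1Y$. The restriction of $\mu$ to $\pi_1A$ is then a homomorphism that vanishes on $\pi_1X$. It is zero, because $H^1(A;U)\cong H^1(X;U)$.

Thus $\mu$ vanishes on $\pi_1A\cdot\pi_1Y$. For the elements of the claim, however,

$$\mu(ya)=\omega(y,a)=d(y)\otimes\sigma d(a)\ne0.$$

So the pullback is disconnected.

Finally, let $X$ be a finite connected complex of dimension at most two with $\chi(X)<0$. Then $b_1(X)>0$, so we may choose an epimorphism $\pi_1X\to\mathbb Z$. The Euler characteristic forces the twisted cohomology $H^1(X;\mathbb Q(t))$ to be nonzero. After clearing denominators, a non-principal crossed homomorphism gives a map $\pi_1X\to\Lambda\rtimes\mathbb Z=\mathbb Z\wr\mathbb Z$.

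Suppose its image were abelian, and choose $u$ with $\kappa(u)\ne1$. Then $d(g)=(\kappa(g)-1)\,d(u)/(\kappa(u)-1)$ for all $g$, so $d$ would be principal. Hence the image is nonabelian. ∎
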